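# Estimating the mean of a matrix with non-commuting entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many quantities of interest in quantum statistics are matrices of expectation values, and their natural error measure is the operator norm. If the entries commute, matrix concentration gives an error that depends on one matrix variance and only logarithmically on the size $k$ of the matrix. If they do not commute, they cannot be observed together, and the available dimension-free methods lose a power of $k$. We show that this loss is avoidable, provided a second variance, that of the partial transpose, is taken into account. Our estimator needs only second moments, does not need to know the variances, and has guarantees independent of the dimension of the Hilbert space. At every state, it attains the local minimax rate in each Schatten norm of even order, and attains it in the operator norm up to a factor $\log^{3/2}k$. Applications include locally implemented tests and covariance matrices of non-commuting observables.

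*MSC:* 62H12, 81P50, 60B20. *Keywords:* quantum estimation, shadow tomography, matrix concentration, heavy tails, partial transpose.

## 1. Introduction

Let $\mathcal H$ be a finite-dimensional Hilbert space, and let $\mathbf A=(A_{ab})_{a,b\le k}$ be a known array of operators on $\mathcal H$ with $A_{ab}^*=A_{ba}$. We are given $N$ copies of an unknown state $\rho$, which may be measured jointly. Our goal is to estimate the self-adjoint matrix
$$\mu=\mu(\rho),\qquad \mu_{ab}=\operatorname{tr}(\rho A_{ab}),$$
in the operator norm. We seek bounds that involve neither $\dim\mathcal H$ nor the norms of the entries. For example, $A_{ab}=O_aO_b$ gives covariance estimation for observables $O_1,\dots,O_k$, and a diagonal array gives shadow tomography.

When the entries commute, each copy yields a sample of a random matrix with mean $\mu$, and the problem is classical. Otherwise there is no such sample to average or truncate. Does the matrix concentration rate survive, and which variance governs it? To our knowledge this question has been open. We answer it up to constants in the even Schatten norms, and up to logarithms in the operator norm.

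### 1.1. Overview of earlier work

For a random matrix $Y$, the relevant parameter is $\sigma^2=\|\mathbb E(Y-\mathbb EY)^2\|$. It appears in the noncommutative Khintchine inequality [13] and the matrix Bernstein inequality [18]. Minsker [14] showed that second moments suffice for an error of order $\sigma\sqrt{(\log k+t)/N}$ at confidence $1-e^{-t}$. His estimator applies a scalar influence function to the spectrum of each observation and then iteratively corrects the center. We use both devices. His estimator can also be applied to the outcomes of a chosen quantum measurement, as in [17], but its variance is then that of the outcomes.

Aaronson [1] asked how many copies are needed to estimate $M$ bounded observables to accuracy $\varepsilon$. Jeronimo, Huang and Liu [10] and Grewal, Pelecanos, Spilecki, Tang and Wright [7] recently showed that $O(\varepsilon^{-2}\log M\log(M/\delta))$ copies suffice in every dimension. Li [12] gave a polynomial-time method with more logarithms. The operator norm is a maximum over a net of $e^{O(k)}$ directions, so these results give $O(k^2/\varepsilon^2)$ copies for our problem when $\|\mathbf A\|\le1$.

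The Frobenius norm is well understood. The mean squared error bound of Mishra, Lami and Wilde [15] for the pretty good measurement, combined with the minimax theorem as in [7], shows that non-commutativity costs at most a factor of two. This controls the operator norm only by the *trace* of the variance, which can be $k$ times its norm. Asymptotic theory [8, 11] and instance-optimal high-precision bounds [4] cover other losses, but their range of validity depends on $\dim\mathcal H$.

The works [10, 12] are closest to ours in technique. Both reach entrywise guarantees by repeatedly applying a mean squared error bound, and [12] applies it to non-linear functions of a block of copies. For the operator norm we must also find unknown eigenvectors, which we do by measuring powers of the current error matrix.

### 1.2. Organization of the paper

Section 2 introduces the two variances and collects the tools. Section 3 constructs the estimator and proves the upper bounds. Section 4 contains examples, and Section 5 proves the lower bound. Two auxiliary proofs are in the appendix.

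## 2. Preliminaries

### 2.1. Definitions and notation

We write $\|\cdot\|_q$ for the Schatten norms and $\|\cdot\|=\|\cdot\|_\infty$ for the operator norm. The letter $C$ denotes absolute constants. A measurement is a finite family $M_y\succeq0$ with $\sum_yM_y=I$. On the state $\tau$, it returns $y$ with probability $\operatorname{tr}(\tau M_y)$. The symbols $\mathbb E$ and $\Pr$ refer to measurement outcomes.

Bold letters denote arrays of operators, viewed as operators on $\mathbb C^k\otimes\mathcal H$. A scalar matrix $X$ is identified with $X\otimes I$. We write $\langle\mathbf Z\rangle_\rho$ for the $k\times k$ matrix of entrywise expectations and usually omit the subscript. The map $\mathbf Z\mapsto\langle\mathbf Z\rangle$ preserves positivity.

Put $\mathbf Y=\mathbf A-\mu$, and define two **variance matrices**:
$$V_{ab}=\sum_c\langle Y_{ac}Y_{cb}\rangle,\qquad \widetilde V_{ab}=\sum_c\langle Y_{cb}Y_{ac}\rangle .$$
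Thus $V=\langle\mathbf Y^2\rangle$ and $\widetilde V^{T}=\langle(\mathbf Y^\Gamma)^2\rangle$, where $(\mathbf Y^\Gamma)_{ab}=Y_{ba}$ is the partial transpose. The two matrices are nonnegative definite and have the same trace. They coincide when the entries commute. Replacing $\mathbf Y$ by $\mathbf A$ in either definition adds $\mu^2$. For $1\le p\le\infty$, set
$$\sigma_p^2(\rho)=\|V\|_p\vee\|\widetilde V\|_p .$$

Finally, write $x^{[p]}=\operatorname{sign}(x)|x|^p$. Functions of self-adjoint matrices are defined through their eigenvalues.

### 2.2. Tools from matrix analysis

**Fact 2.1** (Hölder's inequality, see [2]). If $1/r=\sum_i1/r_i\le 1$, then $\|X_1\cdots X_n\|_r\le\prod_i\|X_i\|_{r_i}$. Consequently, for random matrices and an integer $p\geq1$, the norm $|\!|\!|X|\!|\!|=(\mathbb E\|X\|_{2p}^{2p})^{1/(2p)}$ satisfies
$$|\mathbb E\operatorname{tr}(X_1\cdots X_{2p})|\le\prod_i|\!|\!|X_i|\!|\!|.$$

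**Fact 2.2.** If $\sum_if_i(x)g_i(y)\ge0$ for all real $x,y$, then $\sum_i\operatorname{tr}f_i(X)g_i(Z)\ge0$ for all self-adjoint $X,Z$.

*Proof.* In eigenbases $(u_a)$ of $X$ and $(w_b)$ of $Z$, the sum equals $\sum_{a,b}|u_a^*w_b|^2\sum_if_i(x_a)g_i(z_b)$. ∎

The map $\mathcal S(X)=\langle\mathbf YX\mathbf Y\rangle$ links the two variances:
$$\mathcal S(I)=V,\qquad\operatorname{tr}\mathcal S(X)=\operatorname{tr}(X\widetilde V).$$

**Lemma 2.1.** For integers $0\le j<p$, with $p/0=\infty$,
$$\|\mathcal S(X)\|_{p/(j+1)}\le\sigma_p^2\|X\|_{p/j}.$$

*Proof.* Diagonalizing $\rho$ gives $\mathcal S(X)=\sum_iy_i^*Xy_i$, with $\sum_iy_i^*y_i=V$ and $\sum_iy_iy_i^*=\widetilde V$. Stack the $y_i$ in a column $y$. Then $\mathcal S(X)=y^*(I\otimes X)y$, so
$$\|\mathcal S(X)\|_p\le\|y\|_{2p}^2\|X\|=\|V\|_p\|X\|.$$
This is the case $j=0$. The same bound for the adjoint map gives, by duality, $\|\mathcal S(X)\|_1\le\|\widetilde V\|_p\|X\|_{p/(p-1)}$, which is the case $j=p-1$. The remaining cases follow from the Riesz–Thorin theorem for Schatten classes [19], with parameter $j/(p-1)$. ∎

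The next lemma supplies all the measurements we use. It is the state-dependent form of the bound in [15, 7].

**Lemma 2.2.** Let $\mathbf G$ be self-adjoint on $\mathbb C^k\otimes\mathcal K$, with $\dim\mathcal K<\infty$. There is a measurement on $\mathcal K$ whose outcome is a self-adjoint matrix $\widehat G$ such that, for every state $\tau$,
$$\mathbb E\|\widehat G-\langle\mathbf G\rangle_\tau\|_2^2\le2\operatorname{tr}\big(\langle\mathbf G^2\rangle_\tau-\langle\mathbf G\rangle_\tau^2\big).$$

*Proof.* See Appendix A. ∎

## 3. Main results

Suppose that $c$ is the current estimate and $\Delta=\mu-c$ is its error. Applying Lemma 2.2 directly to $\mathbf A-c$ leaves an error of size $\operatorname{tr}V$ divided by the number of copies. That error can hide a few large eigenvalues of $\Delta$ completely. Repeating the measurement need not help, because it is biased.

We therefore measure the $p$-th power of $\Delta$, in which the large eigenvalues dominate. The outcome has only a second moment guarantee. We pass it through the influence function
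$$\psi(x)=\operatorname{sign}(x)|x|^{1/p},$$
which converts that guarantee into control of $2p$ moments, and move $c$ a short distance in the resulting direction.

We will establish the following, stated informally.

**Theorem.**

1. In the Schatten norm of order $2p$, one can estimate $\mu$ with error $Cp^{3/2}\sigma_p(\rho)/\sqrt N$.
2. In the operator norm, one can estimate $\mu$ with error $C\sigma_\infty(\rho)\log(ek)\sqrt{(\log(ek)+t)/N}$ and confidence $1-e^{-t}$.
3. For every $\mathbf A$ and $\rho$, no estimator improves on $\sigma_p(\rho)/\sqrt N$ throughout a neighborhood of $\rho$.

### 3.1. Measuring a power of the error

**Lemma 3.1.** Let $p,m\ge1$ be integers and let $c$ be a self-adjoint matrix. There is a measurement on at most $2pm$ copies, with self-adjoint outcome $\widehat G$, such that for every $\rho$,
$$\mathbb E\|\widehat G-\Delta^{[p]}\|_2^2\le24R,\qquad R=\big(\|\Delta\|_{2p}^2+s\big)^p-\|\Delta\|_{2p}^{2p},$$
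where $\Delta=\mu(\rho)-c$ and $s=\sigma_p^2(\rho)/m$.

*Proof.* Take $p$ disjoint groups of $m$ copies. Let $\mathbf B_i$ be the average of $\mathbf A-c$ over the copies in group $i$. All the $\mathbf B_i$ act on the same space $\mathbb C^k$. Since $\langle\mathbf Y\rangle=0$, terms involving two different copies vanish, and
$$\langle\mathbf B_i\rangle=\Delta,\qquad\langle\mathbf B_iX\mathbf B_i\rangle=\mathcal M(X):=\Delta X\Delta+\frac1m\mathcal S(X).$$

Set $\mathbf F=\mathbf B_1\cdots\mathbf B_p$. Taking expectations one group at a time, starting from the innermost factors, gives
$$\langle\mathbf F\rangle=\Delta^p,\qquad\langle\mathbf F^*\mathbf F\rangle=\langle\mathbf F\mathbf F^*\rangle=\mathcal M^p(I).$$
By Fact 2.1 and Lemma 2.1, for $0\le j<p$,
$$\|\mathcal M(X)\|_{p/(j+1)}\le\big(\|\Delta\|_{2p}^2+s\big)\|X\|_{p/j}.$$
Starting from $\|I\|_\infty=1$ and applying this $p$ times, we obtain
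$$\operatorname{tr}\mathcal M^p(I)\le\big(\|\Delta\|_{2p}^2+s\big)^p.$$

The self-adjoint array $\mathbf G=(\mathbf F+\mathbf F^*)/2$ has mean $\Delta^p$ and satisfies $\mathbf G^2\preceq(\mathbf F^*\mathbf F+\mathbf F\mathbf F^*)/2$. Lemma 2.2 therefore gives an outcome $\widehat G_0$ with
$$\mathbb E\|\widehat G_0-\Delta^p\|_2^2\le2R.\tag{3.1}$$

For odd $p$ we have $\Delta^p=\Delta^{[p]}$, and the proof is complete. For even $p$, one further group of $m$ copies recovers the signs; see Appendix B. ∎

The recursion for $\mathcal M^p(I)$ parallels the analysis of products of independent random matrices in [9]. Here the two endpoints of the interpolation in Lemma 2.1 involve different variances.

### 3.2. Bounds in Schatten norms

Fix $p$, and set
$$\gamma=\frac1{32p},\qquad\kappa=\frac1{128p}.$$
A *step of size $m$* applies Lemma 3.1 to fresh copies and replaces $c$ by
$$c'=c+\gamma\,\psi(\widehat G).$$

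**Lemma 3.2.** Let $c$ be a random matrix determined by earlier measurements. A step of size $m$ satisfies
$$|\!|\!|\mu-c'|\!|\!|^2\le(1-\kappa)\,|\!|\!|\mu-c|\!|\!|^2+\frac{90\sigma_p^2}{m}.$$

*Proof.* Write $\Delta=\mu-c$, $H=\psi(\widehat G)$ and $s=\sigma_p^2/m$. Set
$$x=|\!|\!|\Delta|\!|\!|,\qquad h=|\!|\!|H|\!|\!|,\qquad x'=|\!|\!|\Delta-\gamma H|\!|\!|,\qquad\eta^2=\mathbb E\|\widehat G-\Delta^{[p]}\|_2^2.$$
Apply Lemma 3.1 conditionally on $c$, and then Minkowski's inequality to $\|\Delta\|_{2p}^2+s$ in $L^p$. This gives the first of the bounds
$$\eta^2\le24\big[(x^2+s)^p-x^{2p}\big],\qquad h^p\le x^p+\eta.\tag{3.2}$$
The second follows from $h^{2p}=\mathbb E\|\widehat G\|_2^2$ and $x^{2p}=\mathbb E\|\Delta^{[p]}\|_2^2$.

We claim that for all real $\lambda,u$,
$$\lambda^{2p-1}u\ge\tfrac12\lambda^{2p}-2\big(\lambda^{[p]}-u^{[p]}\big)^2.$$
This is clear for $\lambda=0$. By homogeneity and symmetry, it remains to check $\lambda=1$:

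- For $u\ge1/2$, it is immediate.
- For $0\le u<1/2$, the right side is nonpositive.
- For $u<0$, it follows from $2(1+|u|^p)^2\ge2+4|u|^p\ge\frac12+|u|$.

Since $H^{[p]}=\widehat G$, Fact 2.2 yields
$$\mathbb E\operatorname{tr}(\Delta^{2p-1}H)\ge\tfrac12x^{2p}-2\eta^2.\tag{3.3}$$

*Case 1: $x^2>200ps$.* By (3.2),
$$\eta^2\le24(e^{1/200}-1)x^{2p}\le x^{2p}/8,\qquad h\le\sqrt2\,x.$$
The right side of (3.3) is then at least $x^{2p}/4$. Expand $(\Delta-\gamma H)^{2p}$ into words. Use (3.3) for the words containing one factor $H$, and Fact 2.1 for those containing at least two:
$$x'^{2p}\le x^{2p}-\frac{2p\gamma}{4}x^{2p}+\Big[(x+\gamma h)^{2p}-x^{2p}-2p\gamma hx^{2p-1}\Big].$$
With $z=2p\gamma h/x\le\sqrt2/16$, the bracket is at most
$$(e^z-1-z)x^{2p}\le z^2x^{2p}\le x^{2p}/128.$$
Hence $x'^{2p}\le(1-1/128)x^{2p}$, which implies $x'^2\le(1-\kappa)x^2$.

*Case 2: $x^2\le200ps$.* Now $x\le15\sqrt{ps}$. Also, (3.2) gives $h^p\le6(x^2+s)^{p/2}$, so $h\le86\sqrt{ps}$. By the triangle inequality,
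$$x'^2\le(x+\gamma h)^2=(1-\kappa)x^2+\kappa x^2+2\gamma xh+\gamma^2h^2.$$
The last three terms sum to at most $(1.6+80.7+7.3)s\le90s$. ∎

We now define the estimator. Given integers $\ell\ge p$ and $N\ge3072p^2\ell$, put
$$m=\Big\lfloor\frac N{1026p^2}\Big\rfloor,\qquad T=768p\ell,\qquad m_j=\big\lceil m(1-\kappa/2)^{T-j}\big\rceil .$$
Obtain $c_0$ by applying Lemma 2.2 to the average of $\mathbf A$ over $m$ copies. Then take steps of sizes $m_1,\dots,m_T$, and let $\widehat\mu=c_T$. The number of copies used is at most
$$m+2p\sum_jm_j\le m+2pT+\frac{4pm}{\kappa}\le1536p^2\ell+513p^2m\le N.$$

For a confidence parameter $t>0$, define $\widehat\mu_t$ by the median rule of Nemirovski and Yudin [16]. Run the procedure on $g=\lceil t/p\rceil$ disjoint groups of $\lfloor N/g\rfloor$ copies. Return an estimate minimizing the radius of a $\|\cdot\|_{2p}$-ball, centered at that estimate, that contains more than half of the estimates.

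**Theorem 3.1.** Let $1\le p\le\ell$ be integers. Let $\rho$ be any state, and let $\sigma\ge\sigma_p(\rho)$ satisfy $\operatorname{tr}V\le e^\ell\sigma^2$. If $N\ge3072p^2\ell$, then
$$\mathbb E\|\widehat\mu-\mu\|_{2p}^2\le\frac{Cp^3\sigma^2}N .$$
If $N\ge3072p\ell(p+t)$, then
$$\Pr\Big(\|\widehat\mu_t-\mu\|_{2p}>C\sigma p\sqrt{\frac{p+t}N}\Big)\le e^{-t}.$$

**Remark 1.** Neither estimator depends on $\sigma$. If $\ell\ge\log k$, the trace condition holds for every state with $\sigma=\sigma_p(\rho)$. The same measurement therefore adapts to the unknown variance at all states.

*Proof.* Condition on $c_0$ and iterate Lemma 3.2. We have $(1-\kappa)^T\le e^{-6\ell}$ and
$$\sum_{j=1}^T\frac{(1-\kappa)^{T-j}}{m_j}\le\frac1m\sum_{i\ge0}\Big(\frac{1-\kappa}{1-\kappa/2}\Big)^i\le\frac{256p}m.$$
Therefore
$$\Big(\mathbb E\big[\|\widehat\mu-\mu\|_{2p}^{2p}\,\big|\,c_0\big]\Big)^{1/p}\le e^{-6\ell}\|c_0-\mu\|_2^2+\frac{23040\,p\sigma^2}m.\tag{3.4}$$
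By Lemma 2.2,
$$\mathbb E\|c_0-\mu\|_2^2\le\frac{2\operatorname{tr}V}m\le\frac{2e^\ell\sigma^2}m.$$
Jensen's inequality and $m\ge N/(2052p^2)$ give the first claim.

By Markov's inequality, the first term on the right of (3.4) is at most $2\sigma^2/m$, except with probability $e^{-5\ell}$. A second application, conditional on $c_0$, gives
$$\Pr\Big(\|\widehat\mu-\mu\|_{2p}>C\sigma\sqrt{p^3/N}\Big)\le2e^{-5p}.$$

Apply this to each of the $g$ groups. Each has at least $3072p^2\ell$ copies and at least $N/(2g)$ copies, and $pg\le p+t$. Thus each estimate lies within $r=C\sigma p\sqrt{(p+t)/N}$ of $\mu$, except with probability $2e^{-5p}$. The probability that at least half of them fail is at most
$$2^g(2e^{-5p})^{g/2}\le e^{-pg}\le e^{-t}.$$
Outside this event, the selected ball has radius at most $2r$ and contains a successful estimate. Its center is within $3r$ of $\mu$. ∎

### 3.3. Bounds in the operator norm

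For the operator norm, the size of the matrix enters only through an effective dimension.

**Theorem 3.2.** Let $\ell\ge1$ be an integer, take $p=\ell$, and suppose $N\ge3072\ell^2(\ell+t)$. If
$$\sigma^2\ge\|V\|\vee\|\widetilde V\|\qquad\text{and}\qquad\operatorname{tr}V\le e^\ell\sigma^2,$$
then
$$\Pr\Big(\|\widehat\mu_t-\mu\|>C\sigma\ell\sqrt{\frac{\ell+t}N}\Big)\le e^{-t}.$$
Also, $\mathbb E\|\widehat\mu-\mu\|^2\le C\sigma^2\ell^3/N$. The trace condition holds whenever $\ell\ge\log k$.

*Proof.* We have $\|V\|_\ell\le\|V\|^{1-1/\ell}(\operatorname{tr}V)^{1/\ell}\le e\sigma^2$, and likewise for $\widetilde V$. Apply Theorem 3.1 with $\sqrt e\,\sigma$ in place of $\sigma$, and use $\|\cdot\|\le\|\cdot\|_{2\ell}$. ∎

**Remark 2.** The error exceeds the commuting rate of [14] by a factor of $\ell$, and we do not know whether this factor can be removed. Removing it for diagonal arrays would give shadow tomography with $O(\varepsilon^{-2}\log M)$ copies, which remains open. For bounded diagonal arrays, the copy bounds of [7, 10] are better than ours by one logarithm. We also make no claim of computational efficiency.

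### 3.4. Rectangular matrices

Let $\mathbf B$ be a $k_1\times k_2$ array of arbitrary operators. Apply the preceding theorems to
$$\mathbf A=\begin{pmatrix}0&\mathbf B\\\mathbf B^*&0\end{pmatrix}$$
and report the upper right block. Passing to a block does not increase any Schatten norm. With $\mathbf Z=\mathbf B-\langle\mathbf B\rangle$, the matrix $V$ has diagonal blocks $\langle\mathbf Z\mathbf Z^*\rangle$ and $\langle\mathbf Z^*\mathbf Z\rangle$. The blocks of $\widetilde V$ are obtained by reversing each product of entries.

## 4. Examples

### 4.1. Tests with bounded partial transpose

Suppose Alice holds a $k$-dimensional system, Bob holds $\rho$, and they perform a test with acceptance operator $0\preceq\mathbf A\preceq I$. If Alice's state is $\omega$, the acceptance probability is $\operatorname{tr}(\omega\mu)$. Estimating $\mu$ in the operator norm therefore predicts the test for every $\omega$ at once.

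If the test uses only local operations and classical communication, with any number of rounds, then both $\mathbf A$ and $I-\mathbf A$ are sums of tensor products of positive operators. In particular, $0\preceq\mathbf A^\Gamma\preceq I$.

**Corollary 4.1.** Let $\mathbf A_1,\dots,\mathbf A_M$ be self-adjoint arrays of size $k$ with $\|\mathbf A_j\|\le1$ and $\|\mathbf A_j^\Gamma\|\le1$. For $\varepsilon,\delta\in(0,1)$,
$$N=O\big(\varepsilon^{-2}\log^2(eMk)\log(eMk/\delta)\big)$$
copies suffice to estimate every $\langle\mathbf A_j\rangle_\rho$ within $\varepsilon$ in the operator norm, with probability at least $1-\delta$.

*Proof.* Place the arrays on the diagonal of an array $\mathbf A$ of size $Mk$. Then $V\preceq\langle\mathbf A^2\rangle\preceq I$ and $\widetilde V^T\preceq\langle(\mathbf A^\Gamma)^2\rangle\preceq I$. Apply Theorem 3.2. ∎

For one test at constant confidence, this is $O(\varepsilon^{-2}\log^3k)$ copies. The Frobenius bound gives $O(k/\varepsilon^2)$, and shadow tomography on a net gives $O(k^2/\varepsilon^2)$.

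The condition on the partial transpose cannot be dropped. Take $\mathcal H=\mathbb C^k$ and $A_{ab}=|b\rangle\langle a|$, so that $\mathbf A$ is the swap operator and $\mu=\rho$. Then
$$V=I-\rho^2,\qquad\widetilde V=k\rho-\rho^2.$$
At a pure state, $\|V\|\le1$ but $\|\widetilde V\|=k-1$. By Theorem 5.1 below, the squared error is of order at least $k/N$.

### 4.2. Covariance matrices of non-commuting observables

Let $O_1,\dots,O_k$ be self-adjoint and let $A_{ab}=O_aO_b$, so that $\mu\succeq0$. Write $O_u=\sum_au_aO_a$ and $\mathrm r(\mu)=\operatorname{tr}\mu/\|\mu\|$. Assume the bounded kurtosis condition
$$\langle O_xO_y^2O_x\rangle\le K\langle O_x^2\rangle\langle O_y^2\rangle\qquad\text{for all }x,y\in\mathbb R^k.\tag{4.1}$$

**Corollary 4.2.** If $\ell\ge1\vee\log\mathrm r(\mu)$ is an integer and $N\ge3072\ell^2(\ell+t)$, then with probability at least $1-e^{-t}$,
$$\|\widehat\mu_t-\mu\|\le C\|\mu\|\,\ell\sqrt{\frac{K\,\mathrm r(\mu)(\ell+t)}N}.$$

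*Proof.* For a unit vector $u=x+iy$,
$$u^*Vu\le\sum_c\langle O_u^*O_c^2O_u\rangle,\qquad u^*\widetilde Vu\le\sum_c\langle O_cO_uO_u^*O_c\rangle.$$
We have $O_u^*O_c^2O_u\preceq2O_xO_c^2O_x+2O_yO_c^2O_y$ and $O_uO_u^*\preceq2O_x^2+2O_y^2$. By (4.1), both sums are at most $\sigma^2:=2K\|\mu\|\operatorname{tr}\mu$. Also, $\operatorname{tr}V\le K(\operatorname{tr}\mu)^2\le\mathrm r(\mu)\sigma^2$. Apply Theorem 3.2. ∎

For example, let the $O_a$ be the $k=2n$ Majorana operators of $n$ fermionic modes. Then $O_x^2=|x|^2I$, so (4.1) holds with $K=1$ in every state. Moreover, $\operatorname{tr}\mu=k$. The matrix $\mu-I$ is purely imaginary and has a symmetric spectrum, so $\mu\succeq0$ implies $\|\mu\|\le2$.

The covariance matrix of an *arbitrary* fermionic state can therefore be estimated within $\varepsilon$ in the operator norm from $O(n\log^3n/\varepsilon^2)$ copies. The Frobenius bound gives $O(n^2/\varepsilon^2)$. At the maximally mixed state $V=(k-1)I$, so Theorem 5.1 shows that the linear dependence on $n$ is necessary as $\varepsilon\to0$.

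## 5. Optimality of the variance parameter

Both variances are unavoidable at every state and for every array. The proof combines the van Trees inequality [6] with the right logarithmic derivative bound [8].

**Theorem 5.1.** Let $1\le p\le\infty$, and let $U$ be a neighborhood of a state $\rho$ in the set of states. For any sequence of self-adjoint estimators $\widehat\mu_N$ based on $N$ copies,
$$\liminf_{N\to\infty}\ N\sup_{\tau\in U}\mathbb E_\tau\|\widehat\mu_N-\mu(\tau)\|_{2p}^2\ \ge\ \sigma_p^2(\rho).$$

*Proof.* The claim is trivial if $\dim\mathcal H=1$. By continuity of $\sigma_p$, we may assume $\rho\succ0$. Fix $\epsilon\in(0,1)$. On the affine space of trace-one self-adjoint operators, choose a probability density $w=\phi^2$. Take $\phi$ smooth and compactly supported in $U\cap\{\tau\succeq(1-\epsilon)\rho\}$.

*One complex functional.* Let $O$ be an operator with $\operatorname{tr}(\rho O)=0$, and put
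$$z(\tau)=\operatorname{tr}(\tau O),\qquad v=\langle O^*O\rangle_\rho,\qquad D=\rho O^*.$$
The operator $D$ is traceless. Write $D=D_1+iD_2$ with $D_1,D_2$ self-adjoint, and set $\partial=\partial_{D_1}+i\partial_{D_2}$. Then $\partial z=v$.

Consider a measurement with nonzero effects $M_y$ and estimates $\widehat z_y$. Put $q_y(\tau)=\operatorname{tr}(M_y\tau^{\otimes N})$. Integration by parts gives
$$v=\sum_y\int(\widehat z_y-z)\,\partial(wq_y).$$
Since $\sum_y\partial q_y=0$, the Cauchy–Schwarz inequality yields
$$v^2\le\Big(\int w\,\mathbb E_\tau|\widehat z-z|^2\Big)\Big(4\int|\partial\phi|^2+\int w\sum_y\frac{|\partial q_y|^2}{q_y}\Big).$$

Let $L$ be the sum of $\tau^{-1}D$ over the $N$ copies. Then $\partial q_y=\operatorname{tr}(M_y\tau^{\otimes N}L)$, so
$$|\partial q_y|^2\le q_y\operatorname{tr}(M_yL^*\tau^{\otimes N}L).$$
Terms involving two different copies vanish because $\operatorname{tr}D=0$. Hence
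$$\sum_y\frac{|\partial q_y|^2}{q_y}\le N\operatorname{tr}(D^*\tau^{-1}D)\le\frac{Nv}{1-\epsilon}.$$
It follows that
$$\liminf_{N\to\infty}N\int w\,\mathbb E_\tau|\widehat z-z|^2\ge(1-\epsilon)\langle O^*O\rangle_\rho.\tag{5.1}$$
Applying the same argument to $\bar z$ gives (5.1) with $\langle OO^*\rangle_\rho$ on the right.

*The matrix.* Let $W\succeq0$ have norm one in the Schatten class dual to $\|\cdot\|_p$. Then
$$\|\widehat\mu_N-\mu(\tau)\|_{2p}^2\ge\operatorname{tr}\big[W(\widehat\mu_N-\mu(\tau))^2\big]=\sum_{a,b}\big|\big((\widehat\mu_N-\mu(\tau))W^{1/2}\big)_{ab}\big|^2.$$
Apply (5.1) to each $O_{ab}=(\mathbf YW^{1/2})_{ab}$, with $\mathbf Y$ centered at $\rho$ and the same density $w$. The two versions of the bound sum to
$$\sum_{a,b}\langle O_{ab}^*O_{ab}\rangle=\operatorname{tr}(WV),\qquad\sum_{a,b}\langle O_{ab}O_{ab}^*\rangle=\operatorname{tr}\mathcal S(W)=\operatorname{tr}(W\widetilde V).$$
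Maximize over $W$ and let $\epsilon\to0$. ∎

Together with Theorem 3.1, this determines the local minimax risk in the Schatten norm of order $2p$ within a factor $Cp^3$. Together with Theorem 3.2, it determines the risk in the operator norm within a factor $C\log^3(ek)$. The upper bounds hold once $N$ exceeds a polynomial in $p$ and $\log k$, whatever the dimension of $\mathcal H$.

## Appendix A. Proof of Lemma 2.2

First consider finitely many states $\tau_x$ with prior probabilities $\pi_x$. Put $S=\sum_x\pi_x\tau_x$, with inverses taken on its support. Use the pretty good measurement [3], whose effects are $M_y=\pi_yS^{-1/2}\tau_yS^{-1/2}$, completed arbitrarily on the kernel of $S$. On outcome $y$, report $\langle\mathbf G\rangle_{\tau_y}$. Both the true label $x$ and the outcome $y$ have distribution $\pi$.

Expand $\mathbf G=\sum_iE_i\otimes G_i$ in an orthonormal basis $(E_i)$ of self-adjoint matrices. Fix one coefficient $G=G_i$, and set $g_x=\operatorname{tr}(\tau_xG)$ and $Q=\sum_x\pi_xg_x\tau_x$. Then
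$$\mathbb E(g_x-g_y)^2=2\,\mathbb Eg_x^2-2\operatorname{tr}(QS^{-1/2}QS^{-1/2}).$$
Expanding $\|S^{-1/4}QS^{-1/4}-S^{1/4}GS^{1/4}\|_2^2\ge0$ and using Cauchy–Schwarz gives
$$\operatorname{tr}(QS^{-1/2}QS^{-1/2})\ge2\operatorname{tr}(QG)-\operatorname{tr}(S^{1/2}GS^{1/2}G)\ge2\,\mathbb Eg_x^2-\operatorname{tr}(SG^2).$$
Thus $\mathbb E(g_x-g_y)^2\le2\sum_x\pi_x\operatorname{Var}_{\tau_x}(G)$. Summing over $i$ proves the required inequality on average over any finite prior.

To remove the prior, restrict the reported values $z_y$ to the compact set $\mathcal Z=\{\langle\mathbf G\rangle_\tau:\tau\text{ a state}\}$. At each state, the risk is an affine function of the triple
$$\Big(\sum_yM_y,\ \sum_yz_y\otimes M_y,\ \sum_y\|z_y\|_2^2M_y\Big).$$
The attainable triples are exactly those with first component $I$ in the convex hull of the compact set
$$\big\{(P,\,z\otimes P,\,\|z\|_2^2P):z\in\mathcal Z,\ P\succeq0,\ \operatorname{tr}P=\dim\mathcal K\big\}.$$
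They form a compact convex subset of a finite-dimensional space. By the minimax theorem, for every finite family of states some triple satisfies the required inequality at each member. These conditions are closed, so compactness gives one triple that satisfies them at all states. ∎

## Appendix B. Proof of Lemma 3.1 for even $p$

Write $a=\|\Delta\|_{2p}$. Let $\widehat G_0$ satisfy (3.1), and put $B=|\widehat G_0|^{(p-1)/p}$. For $h,l\ge0$, we have $l|h^{p-1}-l^{p-1}|\le|h^p-l^p|$. Hence, for real $g,\lambda$,
$$\big(|g|^{(p-1)/p}\lambda-\lambda^{[p]}\big)^2\le(g-\lambda^p)^2.$$
Fact 2.2 gives $\|B\Delta-\Delta^{[p]}\|_2\le\|\widehat G_0-\Delta^p\|_2$. Taking self-adjoint parts,
$$\mathbb E\big\|\tfrac12(B\Delta+\Delta B)-\Delta^{[p]}\big\|_2^2\le2R.\tag{B.1}$$

Let $\mathbf B_{p+1}$ be the average of $\mathbf A-c$ over $m$ fresh copies. Conditionally on $\widehat G_0$, apply Lemma 2.2 to $\frac12(B\mathbf B_{p+1}+\mathbf B_{p+1}B)$, and call the outcome $\widehat G$. This array has mean $\frac12(B\Delta+\Delta B)$. The trace of its variance is at most
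$$\frac1{2m}\operatorname{tr}\big[B^2(V+\widetilde V)\big]\le s\,\|B^2\|_{p/(p-1)}=s\,\|\widehat G_0\|_2^{2(p-1)/p}.$$

By (3.1), $\mathbb E\|\widehat G_0\|_2^2\le(a^p+\sqrt{2R})^2\le6(a^2+s)^p$. Jensen's inequality therefore gives
$$\mathbb E\big\|\widehat G-\tfrac12(B\Delta+\Delta B)\big\|_2^2\le12s(a^2+s)^{p-1}\le12R.$$
Combining this with (B.1), the total mean squared error is at most $(\sqrt2+\sqrt{12})^2R\le24R$. The measurement uses $(p+1)m\le2pm$ copies. ∎
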